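\documentclass[amsmath,amssymb,aps,pre,onecolumn]{revtex4-1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Hh}{\mathcal H}
\newcommand{\KRM}{K_{\rm RM}}

\begin{document}

\title{Critical Coupling of the Disordered Hamiltonian Mean Field Model\\ for Arbitrary Frequency Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the incoherent state of $N$ Hamiltonian rotors with heterogeneous moments of inertia and charges loses stability, if the coupling is raised slowly on the collisional time scale $N$. The existing formula, due to Restrepo and Meiss, assumes a narrow frequency distribution and relaxation to a Boltzmann state. We remove both assumptions. We show that regular solutions of the Lenard--Balescu equation converge to a unique state, generally not of Boltzmann form, and we obtain its critical coupling exactly. The earlier formula is a special case, and otherwise it can be wrong by an arbitrarily large factor. Weak heterogeneity in the inertias can lower the threshold, and the threshold of a bimodal population stays bounded however far apart the peaks are. We also prove, directly from Hamilton's equations, that the conservation law behind these results holds for times of order $N$ whenever the order parameter remains of size $N^{-1/2}$.
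\end{abstract}

\maketitle

\section{Introduction}

Plasmas, stellar systems and two-dimensional vortices spend long times in states that are far from thermal equilibrium \cite{campa}. The Hamiltonian Mean Field (HMF) model \cite{antoni} is the simplest setting in which the stability of such states can be computed. Its disordered version has the Hamiltonian
\begin{equation}\label{HMF}
H=\sum_{n=1}^N\frac{p_n^2}{2I_n}-\frac{K}{2N}\sum_{n,m=1}^N a_na_m\cos(\theta_m-\theta_n).
\end{equation}
The moments of inertia $I_n$ and charges $a_n$ are drawn from a distribution $h$, and $\av{\cdot}$ denotes an average over $h$. We allow any $h$, discrete or continuous, with compact support in $(0,\infty)^2$.

Restrepo and Meiss \cite{RM} asked at what value of $K$ the rotors synchronize when $K$ is increased slowly. They took the initial momenta from a density $g_0$ with mean $P$ and variance $\sigma_0^2$, independently of $(I,a)$. They argued that, for a narrow frequency distribution, fluctuations of size $N^{-1/2}$ lead to a Boltzmann distribution, and they reported a relaxation time proportional to $N$. The resulting threshold is
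\begin{equation}\label{KRM}
\KRM=\frac{2\sigma^2}{\av{a^2}},\qquad
\sigma^2=\av{I^{-1}}(\sigma_0^2+P^2)-\frac{P^2}{\av I}.
\end{equation}
They concluded that heterogeneous inertias are stabilizing. They also found numerically that (\ref{KRM}) fails for well separated bimodal inertias, and left this unexplained. The later extension to networks \cite{virkar} treats identical inertias only.

Kinetic theory suggests a different picture. For identical rotors the Lenard--Balescu collision term \cite{lenard,balescu}, which is of order $1/N$, vanishes \cite{bouchet}. Thermalization is then due to three-body effects and takes a time of order $N^2$ \cite{fouvry}. For several species the collision term does not vanish. However, Chavanis, Vatteville and Bouchet \cite{CVB} observed, in the gravitational case $a\propto I$, that it leaves the total mass distribution in velocity unchanged. The multispecies equation, its $H$-theorem and its non-Boltzmann steady states are discussed in \cite{CVB,chav13,chav23}. To our knowledge, it has not been shown that this equation selects a unique final state, and the corresponding threshold has not been found.

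Here we construct that state, prove convergence to it, and obtain the threshold, Eq.~(\ref{main}), with no restriction on the width of the disorder or of the frequency distribution. This part of the paper takes as given the Lenard--Balescu equation and the regularity of its solution. We then prove the conservation law for the finite system without using either. That proof shows that fluctuations of size $N^{-1/2}$ cannot, in general, produce a Boltzmann distribution in a time of order $N$.

In Sec.~\ref{theory} we derive the critical coupling, and in Sec.~\ref{finite} we treat the finite system. In Sec.~\ref{examples} we work out three examples modeled on those of \cite{RM}. Section~\ref{conclusion} contains our conclusions.

\section{Effect of Relaxation on the Onset of Instability}\label{theory}

In terms of the frequencies $v_n=p_n/I_n$, the equations of motion are
\begin{equation}\label{can}
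\dot\theta_n=v_n,\qquad
\dot v_n=-\frac{Ka_n}{I_n}\,{\rm Im}\big(\bar z e^{i\theta_n}\big),\qquad
z=Re^{i\psi}=\frac1N\sum_n a_ne^{i\theta_n}.
\end{equation}
An incoherent state is described by the probability density $f(v;I,a)$ of the frequency, conditioned on $I$ and $a$. We suppress the parameters, write primes for derivatives in $v$, and define
\[
M(v)=\av{If},\qquad A(v)=\av{a^2f},\qquad W(v)=\av{a^2f/I}.
\]
For the initial conditions of \cite{RM}, $M(v)=\av{I^2g_0(Iv)}$. Let $I_-$ and $I_+$ be the extreme inertias, and put $\kappa=I_+/I_-$. Throughout, $K$ is bounded, and $c$ and $C$ denote positive constants independent of $N$ and $t$. In this section we make the following assumption on the initial state.

\medskip\noindent
(H1) The function $M$ is smooth and positive. It has finitely many critical points, all nondegenerate, and $M$, $M''$ and $M'^2/M$ decay at least exponentially.
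\medskip

\noindent
This holds for Gaussian $g_0$ and any $h$, except at parameter values where a critical point degenerates.

\emph{Linear stability.} Growing modes of the Vlasov equation correspond to zeros, with ${\rm Im}\,\omega>0$, of
\begin{equation}\label{disp}
\Delta(\omega)=1+\frac K2\int\frac{W'(v)}{v-\omega}\,dv
=1-\frac K2\int_0^\infty s\,\hat W(s)e^{i\omega s}\,ds,
\end{equation}
where $\hat W(s)=\int We^{-ivs}dv$. On the real axis we use the limit from above, for which ${\rm Im}\,\Delta=\pi KW'/2$. As $K$ increases from zero at fixed $W$, a zero can appear only through the real axis \cite{penrose}. This first happens at the value $K_W$ given by
\begin{equation}\label{penrose}
\frac{2}{K_W}=\max_{W'(\omega)=0}L_W(\omega),\qquad
L_W(\omega)=\int\frac{W'(v)}{\omega-v}\,dv=\int\frac{W(\omega)-W(v)}{(v-\omega)^2}\,dv .
\end{equation}
This is the dispersion relation of \cite{RM} in the variable $v$. If $W''\neq0$ at the maximizing $\omega$, the zero crosses the axis transversally, so the state is unstable for $K$ slightly above $K_W$.

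We will need to compare the functions $\Delta_1$ and $\Delta_2$ of two profiles. Split the last integral in (\ref{disp}) at $s=S$, and apply the Cauchy--Schwarz and Plancherel formulas to the tail. This gives
\begin{equation}\label{cont}
\sup_{{\rm Im}\,\omega\ge0}|\Delta_1-\Delta_2|
\le CK\big(S^2\|W_1-W_2\|_1+S^{-1/2}\|W_1''-W_2''\|_2\big)
\end{equation}
for every $S>0$.

\emph{The kinetic equation.} At order $1/N$, each rotor contributes to $z$ a term screened by $\Delta$, so $z$ has the power spectrum $A/(N|\Delta|^2)$. A rotor of frequency $v$ therefore diffuses with coefficient $\pi K^2a^2A/(2NI^2|\Delta|^2)$. Its own screened field gives it the acceleration $\pi K^2a^2W'/(2NI|\Delta|^2)$. These two effects make up the Lenard--Balescu equation \cite{lenard,balescu,CVB},
\begin{equation}\label{LB}
\frac{\partial f}{\partial t}=\frac{\pi K^2a^2}{2NI}\,
\frac{\partial}{\partial v}\left[\frac{Af'/I-W'f}{|\Delta(v)|^2}\right].
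\end{equation}
Our second assumption concerns its solution.

\medskip\noindent
(H2) Up to the onset of instability, $f$ is positive and smooth, has finite entropy, and decays fast enough to integrate by parts. Moreover $\|W''\|_2\le B$, with $B$ independent of how slowly $K$ is raised.
\medskip

\noindent
By (\ref{cont}) with $W_2=0$ and $S=1$, this implies $|\Delta-1|\le CK$.

Multiplying (\ref{LB}) by $I$ and averaging turns the numerator into $AW'-W'A=0$. Hence, as in \cite{CVB},
\begin{equation}\label{cons}
\partial_tM(v)=0\quad\text{for every }v .
\end{equation}
The momentum and kinetic energy, which determine (\ref{KRM}), are only two moments of this conserved function.

\emph{The relaxed state.} We claim that there is exactly one state of the form
\begin{equation}\label{star}
f^*=\frac{e^{-I\Phi(v)}}{Z(I)},\qquad Z(I)=\int e^{-I\Phi}dv,\qquad \av{If^*}=M .
\end{equation}
To construct it, let $M_0=\max M$ and $\mu=M/M_0$. For a probability measure $\lambda$ on $[I_-,I_+]$, define $\Phi_\lambda(v)\ge0$ by
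\[
\int e^{-I\Phi_\lambda(v)}\lambda(dI)=\mu(v).
\]
Since $e^{-I_+\Phi_\lambda}\le\mu\le e^{-I_-\Phi_\lambda}$, we have $\mu^\kappa\le e^{-I\Phi_\lambda}\le\mu^{1/\kappa}$. Thus $Z_\lambda(I)=\int e^{-I\Phi_\lambda}dv$ is bounded above and below. By dominated convergence it is jointly continuous in $I$ and $\lambda$, for the weak topology on $\lambda$.

The map $\lambda\mapsto c_\lambda I\,h(dI)/Z_\lambda(I)$, where $c_\lambda$ normalizes the measure, is therefore continuous on a compact convex set. By the Schauder--Tychonoff theorem it has a fixed point. There $M=c_\lambda M_0\av{Ie^{-I\Phi_\lambda}/Z_\lambda}$, and integration over $v$ gives $c_\lambda M_0=1$. This proves existence. Conversely, any solution of (\ref{star}), normalized by $\min\Phi=0$, has the form $\Phi_\lambda$. It therefore satisfies
\begin{equation}\label{tails}
cM^\kappa\le f^*\le CM^{1/\kappa}.
\end{equation}

For uniqueness, define the relative entropy $\Hh(f|\tilde f)=\av{\int f\ln(f/\tilde f)\,dv}$. Let $\tilde f=e^{-I\Psi(v)}/\tilde Z(I)$ be any normalized state obeying bounds like (\ref{tails}). Then
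\[
\Big\langle\int f\ln\tilde f\,dv\Big\rangle=-\int M\Psi\,dv-\av{\ln\tilde Z}
\]
has the same value for all $f$ with $\av{If}=M$. For all such $f$ we obtain Csisz\'ar's projection identity \cite{csiszar},
\begin{equation}\label{pyth}
\Hh(f|\tilde f)=\Hh(f|f^*)+\Hh(f^*|\tilde f).
\end{equation}
If $\tilde f$ also solves (\ref{star}), the choice $f=\tilde f$ shows that $\tilde f=f^*$.

The state $f^*$ depends neither on $K$ nor on the charges. If $I$ takes $k$ values, finding it amounts to solving for the $k-1$ free weights of $\lambda$.

\emph{Convergence.} We now show that, for any schedule $K(t)$,
\begin{equation}\label{rate}
\Hh(f|f^*)\le C\,\Theta^{-1/(8\kappa^2+4\kappa-1)},\qquad
\Theta(t)=\frac1N\int_0^tK^2\,dt' .
\end{equation}
We do not claim that the exponent is optimal. The method, which bounds the entropy by a power of its dissipation, follows \cite{TV}.

Put $\chi=f'/(If)$ and $\bar\chi=\av{a^2f\chi}/A=W'/A$. The numerator in (\ref{LB}) is $Af(\chi-\bar\chi)$. By (\ref{cons}), $\av{\int f\ln f^*dv}$ is constant, and an integration by parts gives
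\begin{equation}\label{Hthm}
\frac{d}{dt}\Hh(f|f^*)
=-\frac{\pi K^2}{2N}\int\frac{A\av{a^2f(\chi-\bar\chi)^2}}{|\Delta|^2}\,dv
\le-c\,\frac{K^2}{N}\,\mathcal D,
\end{equation}
where $\mathcal D=\int M\av{f(\chi-\bar\chi)^2}\,dv$. Here we used $|\Delta|\le C$ and $A\ge cM$.

The dissipation $\mathcal D$ measures only differences between species, so it does not directly compare $f$ with $f^*$. We therefore use a comparison state that depends on $f$. Define $\tilde f=e^{-I\Psi}/\tilde Z$ by
\[
\Psi'=-\frac{M'}{\av{I^2f}}=-\frac{\av{I^2f\chi}}{\av{I^2f}},\qquad \Psi(0)=0 .
\]
We have $I_-M\le\av{I^2f}\le I_+M$, and $M$ is monotone outside a bounded interval. Integrating $\Psi'$ then shows that $\tilde f$ obeys (\ref{tails}), with constants independent of $f$.

Let $\zeta=\chi+\Psi'$. Since $-\Psi'$ is the mean of $\chi$ with weight $I^2f$, we have $\av{I^2f\zeta^2}\le\av{I^2f(\chi-\bar\chi)^2}$. For each $(I,a)$, set $X=\int\sqrt M\,f|\zeta|\,dv$. The Cauchy--Schwarz inequality and $\int f\,dv=1$ give
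\begin{equation}\label{X}
\av{X^2}\le\int M\av{f\zeta^2}\,dv\le C\mathcal D .
\end{equation}
The ratio $y=f/\tilde f$ satisfies $y'=I\zeta f/\tilde f$, so $|y'|\le C\sqrt M f|\zeta|\,M^{-\kappa-1/2}$. On any interval, $M$ is at least a fixed multiple of the smaller of its endpoint values. Consequently, for all $v$ and $v_1$,
\[
y(v)\le y(v_1)+CX\big[M(v)^{-\kappa-1/2}+M(v_1)^{-\kappa-1/2}\big].
\]
Raise this to the power $\alpha=1/(4\kappa^2+2\kappa)$, use the subadditivity of $x^\alpha$, and integrate against $\tilde f(v_1)\,dv_1$. Jensen's inequality gives $\int y^\alpha\tilde f\le1$, and (\ref{tails}) gives $\int\tilde fM^{-1/(4\kappa)}\le C$. Since $M$ is bounded,
\[
\ln y\le\frac{y^\alpha-1}{\alpha}\le CX^\alpha M^{-1/(4\kappa)} .
\]
Multiply by $f$, integrate and average. Using (\ref{pyth}), (\ref{X}) and $\av f\le M/I_-$, we find
\[
\Hh(f|f^*)\le\Hh(f|\tilde f)
\le C\av{X^{2\alpha}}^{1/2}\Big(\int M^{1-1/(2\kappa)}dv\Big)^{1/2}
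\le C\mathcal D^{\alpha/2}.
\]
Together with (\ref{Hthm}), this gives $d\Hh/d\Theta\le-c\,\Hh^{2/\alpha}$, which integrates to (\ref{rate}).

\emph{The critical coupling.} In the relaxed state, $M'=-\Phi'\av{I^2f^*}$ and $W^{*\prime}=-\Phi'\av{a^2f^*}$. Thus $W^{*\prime}=qM'$, where $q$ is the positive function defined below. The critical points of $W^*$ are therefore those of the initial $M$, and they are nondegenerate. Substitution in (\ref{penrose}) leads to our main result.

\medskip\noindent
\emph{Let $K=t/T$, and let $K_c$ be the coupling at which $\Delta$ first has a zero with ${\rm Im}\,\omega\ge0$. Under {\rm(H1)} and {\rm(H2)}, $K_c\to K_*$ as $T/N\to\infty$ in Eq.~(\ref{LB}), where}
\begin{equation}\label{main}
\boxed{\ \frac{2}{K_*}=\max_{M'(\omega)=0}\int_{-\infty}^{\infty}\frac{q(v)M'(v)}{\omega-v}\,dv,\qquad
q(v)=\frac{\av{a^2e^{-I\Phi(v)}/Z(I)}}{\av{I^2e^{-I\Phi(v)}/Z(I)}}\ }
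\end{equation}
\emph{and $\Phi$ and $Z$ are determined from the initial $M$ by Eq.~(\ref{star}).}
\medskip

To complete the proof, note that $|\Delta-1|\le CK$ excludes zeros for $K$ below some $K_0>0$ independent of $T$. Once $K\ge K_0$ we have $\Theta\ge K_0^3T/(3N)$. Pinsker's inequality gives $\|W-W^*\|_1\le C\,\Hh(f|f^*)^{1/2}$, which by (\ref{rate}) tends to zero uniformly over the rest of the ramp. Also $W^{*\prime\prime}\in L^2$, by (H1) and $|q'|\le C|\Phi'|\le C|M'|/M$. Choosing $S=\|W-W^*\|_1^{-2/5}$ in (\ref{cont}), we see that $\Delta-\Delta^*\to0$ uniformly on the closed upper half plane.

Now fix a small $\delta>0$. For $K\le K_*-\delta$, $|\Delta^*|$ is bounded below on that half plane, so $K_c>K_*-\delta$ for large $T/N$. At $K=K_*+\delta$, $\Delta^*$ has a zero in the open half plane. If the ramp reached this value, $\Delta$ would also have one by Rouch\'e's theorem. Hence $K_c\le K_*+\delta$, and the result follows.

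Equation (\ref{main}) contains (\ref{KRM}). If $M$ happens to be the profile of a Boltzmann state with mean frequency $\Omega$ and temperature $\sigma^2$, uniqueness gives $\Phi=(v-\Omega)^2/2\sigma^2$. Then $qM'=-(v-\Omega)A/\sigma^2$ and $K_*=2\sigma^2/\av{a^2}$. For any other $M$, the relaxed state is not of Boltzmann form.

One can also bound $K_*$ without solving for $\Phi$. Let $q_-$ and $q_+$ be the extreme values of $(a/I)^2$, so that $q_-\le q\le q_+$. Let $K_M$ be given by (\ref{penrose}) with $M$ in place of $W$. Since $\Phi$ depends on $v$ only through $M(v)$, so does $q$, and
\[
W^*(\omega)-W^*(v)=\int_{M(v)}^{M(\omega)}q\,dM .
\]
At a global maximum $\omega_0$ of $M$, this gives $q_-L_M\le L_{W^*}\le q_+L_M$. Hence
\begin{equation}\label{twosided}
K_M/q_+\le K_*\le K_M/q_-\qquad\text{if $M$ is unimodal.}
\end{equation}
For general $M$, split the last integral in (\ref{penrose}) at $|v-\omega_0|=d$. Using $0\le M\le M_0$ and $\int M=\av I$, we find $L_M(\omega_0)\ge4M_0/d-\av I/d^2$. The choice $d=\av I/(2M_0)$ yields
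\begin{equation}\label{peak}
K_*\le\frac{\av I}{2q_-M_0^2}.
\end{equation}
The threshold is thus limited by the height of the tallest peak of $M$, whatever the temperature.

\section{Effect of Finite Size on the Frequency Distribution}\label{finite}

The difference between (\ref{main}) and (\ref{KRM}) comes from the conservation law (\ref{cons}). In this section we derive that law from (\ref{can}), without (\ref{LB}), (H1) or (H2). The rigorous results of \cite{caglioti,duerinckx}, for identical particles, concern times much shorter than $N$. We reach times of order $N$ by conditioning on the property that $R$ is of size $N^{-1/2}$, which is the premise of \cite{RM}.

Draw the rotors independently, with uniform phases and with frequency densities $f^0$ such that $\av{\int f^0(v^2+|\ln f^0|)\,dv}<\infty$. Let $K(t)\ge0$ be bounded and nondecreasing; stepwise ramps are allowed. Define
\[
m(t,\xi)=\frac1N\sum_nI_ne^{i\xi v_n(t)},\qquad
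\delta_N(\xi)=\sup_{0\le t\le T}|m(t,\xi)-m(0,\xi)|,\qquad
r^4=\frac1T\int_0^TR^4dt .
\]
The function $m$ is the Fourier transform of the empirical version of $M$. Fix $b>0$, and let $\mathcal G$ be the event $r\le bN^{-1/2}$. We will prove that, \emph{for each $\xi$ and all $T\ge N$,}
\begin{equation}\label{Nbody}
\mathbb E\big[\mathbf 1_{\mathcal G}\,\delta_N(\xi)\big]\le C\,\frac{T}{N\sqrt{\ln N}} .
\end{equation}
The constants in this section may depend on $\xi$, $b$, $h$, $f^0$ and $\sup K$.

\emph{A bound for every trajectory.} By conjugation we may take $\xi>0$. Put $E=Kz$ and
\[
Y(t,\eta)=\frac1N\sum_na_ne^{i(\theta_n+\eta v_n)},\qquad
V(t,\eta)=\frac1N\sum_n\frac{a_n^2}{I_n}e^{i\eta v_n},\qquad
U(t,\eta)=\frac1N\sum_n\frac{a_n^2}{I_n}e^{i(2\theta_n+\eta v_n)} .
\]
From (\ref{can}),
\begin{equation}\label{mdot}
\partial_tm(t,\xi)=-\frac\xi2\Big[\bar E(t)Y(t,\xi)-E(t)\overline{Y(t,-\xi)}\Big].
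\end{equation}
Differentiating $Y(t+s,\xi-s)$ in $s$, and using $Y(t,0)=z(t)$, gives the first of the following exact identities. The second follows by changing the sign of $\xi$ and conjugating. With $\eta=\xi-s$,
\begin{align*}
Y(t,\xi)&=z(t+\xi)+\frac12\int_0^\xi\eta\,\big[\bar E(t+s)U(t+s,\eta)-E(t+s)V(t+s,\eta)\big]ds,\\
\overline{Y(t,-\xi)}&=\bar z(t-\xi)+\frac12\int_0^\xi\eta\,\big[E(t-s)\overline{U(t-s,-\eta)}-\bar E(t-s)V(t-s,\eta)\big]ds .
\end{align*}
Insert these in (\ref{mdot}) and integrate over $\xi\le t\le t_1-\xi$, where $t_1\le T$. Since $|\partial_tm|\le CR$, the two omitted end intervals contribute at most $C\|R\|_4=CT^{1/4}r$. The same bound covers $t_1\le2\xi$. We may assume $\|R\|_4\le1$, because $m$ is bounded. Three kinds of terms remain.

The terms with neither $U$ nor $V$ are $K(t)[\bar z(t)z(t+\xi)-\bar z(t-\xi)z(t)]$. Shifting the second one by $\xi$ leaves end terms of size $C\|R\|_4^2$ and the integral of
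\[
[K(t)-K(t+\xi)]\,\bar z(t)z(t+\xi).
\]
Because $K$ is monotone and bounded, the bracket has bounded $L^2$ norm. This integral is therefore also at most $C\|R\|_4^2$.

The terms with $V$ are, for each $s$, proportional to
\[
\bar E(t)E(t+s)V(t+s,\eta)-\bar E(t-s)E(t)V(t-s,\eta).
\]
Shifting the second one by $s$ leaves similar end terms and the integral of
\[
\bar E(t)E(t+s)\,[V(t+s,\eta)-V(t,\eta)].
\]
Since $|\partial_tV|\le CR$, H\"older's inequality bounds this integral by $CTr^3$.

Finally, the terms with $U$ are at most $CTr^2r_2$, where
\[
r_2^2=\sup_{|\eta|\le\xi}\frac1T\int_0^T|U(t,\eta)|^2dt .
\]
Altogether, every solution of (\ref{can}) obeys
\begin{equation}\label{det}
\delta_N(\xi)\le C\big(T^{1/4}r+Tr^3+Tr^2r_2\big).
\end{equation}
The contributions of size $Tr^2$, which is the collisional order, have canceled. If the second harmonic $r_2$ is also of size $N^{-1/2}$, then (\ref{det}) already gives conservation for $T\ll N^{3/2}$.

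\emph{The second harmonic.} To obtain (\ref{Nbody}) we show that $r_2$ is small with no further hypothesis. Let $\tau=N^{1/8}$. For $0\le s\le\tau$, comparison with free rotation gives
\[
|U(t+s,\eta)-U(t,\eta+2s)|\le C\tau\int_t^{t+\tau}R\,dt' .
\]
Expanding the square gives
\[
\frac1\tau\int_0^\tau|U(t,\eta+2s)|^2ds\le CQ(t),\qquad
Q=\frac1{N^2}\sum_{n,l}\min\Big\{1,\frac1{\tau|v_n-v_l|}\Big\}.
\]
Averaging over $s$ and $t$, and using that $U$ is bounded near the ends of $[0,T]$, we find
\begin{equation}\label{r2}
r_2^2\le C\Big(\frac\tau T+\tau^4r^2+\frac1T\int_0^TQ\,dt\Big).
\end{equation}
On $\mathcal G$ the first two terms are $O(N^{-1/2})$. Since the rotors are exchangeable,
\[
\mathbb EQ\le N^{-1}+\tau^{-1/2}+\mathbb P\big(|v_1-v_2|\le\tau^{-1/2}\big).
\]

To bound this probability, let $\mathbb P_0$ be the product law with parameters drawn from $h$, uniform phases and standard Gaussian frequencies. By Liouville's theorem the Gibbs entropy of the $N$-rotor law is constant. The mean kinetic energy is at most $CN$ at all times, because $H$ cannot increase when $K$ does and the potential energy is $-NKR^2/2$. Hence the entropy of the $N$-rotor law relative to $\mathbb P_0$ is at most $CN$.

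Relative entropy with respect to a product law is superadditive. By exchangeability, the law of one pair thus has relative entropy $\Hh_2\le C$. We apply the standard entropy inequality \cite{KL},
\[
\mathbb P(\mathcal B)\le\frac{\Hh_2+\ln2}{\ln[1/\mathbb P_0(\mathcal B)]},
\]
to the event $\mathcal B=\{|v_1-v_2|\le\tau^{-1/2}\}$, for which $\mathbb P_0(\mathcal B)\le\tau^{-1/2}$. This gives $\mathbb EQ\le C/\ln N$ at every time. By (\ref{r2}), $\mathbb E[\mathbf 1_{\mathcal G}r_2]\le C/\sqrt{\ln N}$. Substitution in (\ref{det}) proves (\ref{Nbody}).

\emph{Consequences.} By the law of large numbers, $m(0,\xi)\to\int Me^{i\xi v}dv$. So for $T=O(N)$, with probability tending to one, either $\mathcal G$ fails or $m(t,\xi)$ stays close to this limit throughout $[0,T]$. An incoherent system therefore cannot reach the Boltzmann distribution in such a time, unless $M$ had the Boltzmann profile from the start.

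The dispersion function of the empirical frequency distribution is
\[
\Delta_N(\omega,t)=1+\frac K{2N}\sum_n\frac{a_n^2/I_n}{(v_n-\omega)^2}.
\]
Let $\bar q=(q_++q_-)/2$, and let $\Delta_{\bar qM}$ be (\ref{disp}) with $W=\bar qM$. Replace $a_n^2/I_n$ by $\bar qI_n$ and use the second form of (\ref{disp}). Then (\ref{Nbody}) and dominated convergence give, on $\mathcal G$,
\begin{equation}\label{DN}
|\Delta_N-\Delta_{\bar qM}|\le\frac{K(q_+-q_-)\av I}{4({\rm Im}\,\omega)^2}+o(1).
\end{equation}
The error tends to zero in probability, uniformly for $t\le T=O(N)$ and for $\omega$ in compact subsets of the upper half plane. When $a/I$ is constant or sufficiently close to constant, Rouch\'e's theorem shows that a growing mode computed from the initial $M$ is present in the actual distribution. Relaxation on this time scale cannot remove it, even if $K\ll\KRM$.

\section{Analytical Examples}\label{examples}

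We now apply (\ref{main}) to three examples. In each, $g_0$ is Gaussian and $\av I=1$. Let $F(x)=e^{-x^2}\int_0^xe^{s^2}ds$ be Dawson's integral, and let $\ell(x)=F'(x/\sqrt2)$. This function is the principal value $L$ of a standard Gaussian. It behaves as $1-x^2+O(x^4)$ near zero and as $-1/x^2$ at infinity. Since $f^0$ has mean $P/I$ and width $\sigma_0/I$,
\begin{equation}\label{LM}
L_M(\omega)=\frac1{\sigma_0^2}\Big\langle I^3\,\ell\Big(\frac{I\omega-P}{\sigma_0}\Big)\Big\rangle .
\end{equation}

In example (i), $a=1$ and the inertias lie in $[1-\varepsilon,1+\varepsilon]$, with variance $\nu$. First let $\varepsilon\to0$ at fixed $P$. Then $M=g_0+O(\varepsilon^2)$ has a single maximum, at $\omega=P+O(\varepsilon^2)$, and (\ref{LM}) gives
\[
\sigma_0^2L_M=1+3\nu-\nu P^2/\sigma_0^2+O(\varepsilon^3).
\]
Put $u=(v-P)/\sigma_0$. The construction of $\Phi$ gives $\Phi=u^2/2+O(\varepsilon)$, so
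\[
\partial_I\ln f^*=-\Phi+\int\Phi f^*dv=\tfrac12(1-u^2)+O(\varepsilon).
\]
It follows that
\[
1-q=\frac{\av{(I^2-1)f^*}}{\av{I^2f^*}}=\nu(2-u^2)+O(\varepsilon^3).
\]
The remainders grow at most like a polynomial times $e^{C\varepsilon u^2}$, so they can be integrated against $M'/(\omega-v)=g_0/\sigma_0^2+O(\varepsilon)$. Thus $2/K_*=L_M-\nu/\sigma_0^2+O(\varepsilon^3)$.

The threshold $K_{W^0}$ of the unrelaxed initial state follows from (\ref{LM}) with $I^3$ replaced by $I$. Up to $O(\varepsilon^3)$, the three thresholds are
\begin{equation}\label{three}
K_{W^0}=2\sigma_0^2+2\nu P^2,\qquad
K_*=2\sigma_0^2+2\nu(P^2-2\sigma_0^2),\qquad
\KRM=2\sigma_0^2+2\nu(P^2+\sigma_0^2).
\end{equation}
The stabilizing term $2\nu P^2$ is common to all three, so it is not an effect of relaxation. Relaxation on the time scale $N$ lowers the threshold by $4\nu\sigma_0^2$, whereas the Boltzmann assumption raises it. In particular, weak heterogeneity in the inertias \emph{destabilizes} the incoherent state when $P^2<2\sigma_0^2$.

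Next let $I$ be uniformly distributed, and let $\varepsilon\to0$ with $w=\varepsilon P$ fixed. This is the regime $\varepsilon\ll1$, $P\gg\sigma_0$ for which (\ref{KRM}) was proposed. Now $M$ tends to a Gaussian convolved with a uniform density of half width $w$, and it is unimodal. From (\ref{twosided}) and (\ref{LM}),
\begin{equation}\label{dawson}
K_*\to\frac{\sqrt2\,\sigma_0w}{F\big(w/\sqrt2\sigma_0\big)},\qquad
\KRM\to2\sigma_0^2+\tfrac23w^2 .
\end{equation}
The two expressions agree through order $w^2$. For $w\gg\sigma_0$, however, $K_*\simeq2w^2$ is three times $\KRM$.

In example (ii) the charges are heterogeneous. If $a$ is independent of $I$, then $q$ is simply multiplied by $\av{a^2}$. The factor $1/\av{a^2}$ in (\ref{KRM}) is then exact. In the gravitational case $a=I$, on the other hand, $W=M$ at all times. Relaxation then does not shift the threshold at all, in agreement with (\ref{DN}). For $P=0$ and any distribution of inertias,
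\begin{equation}
K_*=\frac{2\sigma_0^2}{\av{I^3}},\qquad
\frac{\KRM}{K_*}=\frac{\av{I^{-1}}\av{I^3}}{\av{I^2}} .
\end{equation}
This ratio exceeds one whenever the inertias differ, and it can be arbitrarily large.

In example (iii), $a=1$ and $I=1\pm\varepsilon$ with equal probabilities. This is the case in which (\ref{KRM}) was seen to fail in \cite{RM}. The heavy rotors alone give $M_0\ge(1+\varepsilon)^2/(2\sqrt{2\pi}\,\sigma_0)$, and $q_-=(1+\varepsilon)^{-2}$. Hence (\ref{peak}) gives
\begin{equation}\label{bimodal}
K_*\le\frac{4\pi\sigma_0^2}{(1+\varepsilon)^2}\quad\text{for every }P,
\qquad\text{while}\qquad
\KRM=\frac{2(\sigma_0^2+\varepsilon^2P^2)}{1-\varepsilon^2}.
\end{equation}

The whole curve can be found when $\varepsilon\to0$ with $w=\varepsilon P$ fixed. Then $q\to1$ uniformly, so $K_*$ tends to the threshold of two equal Gaussians separated by $2w$, a profile studied in \cite{delfini}. For small $w$ the maximum in (\ref{main}) is at the center, and $K_*\simeq2\sigma_0^2+2w^2$, which agrees with $\KRM$. For large $w$ it is at one of the two peaks, and (\ref{LM}) gives $K_*\simeq4\sigma_0^2+\sigma_0^4/w^2$.

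The threshold therefore first rises along (\ref{KRM}) and later falls back to a value of order $\sigma_0^2$. This is the qualitative behavior reported in \cite{RM}. It occurs because collisions can exchange rotors between the two peaks of $M$ but cannot merge the peaks.

The simulations in \cite{RM} used $N=10^3$ and a ramp time $T=5\times10^5=N^2/2$. On that time scale three-body effects \cite{fouvry} are expected to change $M$, which may explain why those runs followed (\ref{KRM}) over a wide range of parameters. We do not claim to predict them quantitatively, nor to locate the jump observed there. Our results concern ramps with $N\ll T\ll N^2$, and we have not tested them numerically.

\section{Conclusion}\label{conclusion}

We have obtained the critical coupling of the disordered HMF model after relaxation on the time scale $N$, for frequency distributions of any width and with any finite number of peaks. Within Lenard--Balescu theory, and assuming a regular solution, the rotors approach the unique state (\ref{star}) selected by their initial inertia-weighted frequency distribution, and they lose stability at the value (\ref{main}). This reduces to the formula of Restrepo and Meiss when that distribution has the Boltzmann profile. In other cases it can be larger or smaller, and it can reverse the predicted effect of weak disorder.

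For the finite system we proved that the inertia-weighted distribution is conserved for times $o(N\sqrt{\ln N})$, as long as the order parameter remains of size $N^{-1/2}$. It remains open to derive the relaxation itself from Hamilton's equations, and to describe the expected crossover from $K_*$ to $\KRM$ for ramp times of order $N^2$ and longer.

\end{document}
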